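\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:perm}}
\newtheorem*{thmB}{Theorem \ref{thm:main}}
\newtheorem*{corC}{Corollary \ref{cor:functor}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ko}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\act}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
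\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\begin{center}
{\Large\bf Pivotal module categories and a Maschke theorem\\[3pt] for fusion categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em
\noindent{\sc Abstract}\\[3pt]
A fusion category in characteristic $p$ is separable, i.e.\ has a semisimple Drinfeld
center, if and only if its global dimension is non-zero. We show that for a spherical
fusion category with a pivotal module category of non-zero dimension, separability is
decided by the fusion rules: it holds if and only if $p$ does not divide the
Frobenius--Perron dimension. The module category is used to show that the invariants of
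the tensor powers of any object form a direct summand of a permutation module for the
rotation. This gives a $p$-adic identity of Brauer--Nesbitt type, which becomes a
vanishing theorem when combined with Perron--Frobenius positivity.

\noindent
We do not know whether the hypothesis on the module category can be dropped. We prove
that in any counterexample the rotation on the invariants of $p^j$-th tensor powers has
Jordan blocks whose size is prime to $p$ and comparable to $p^j$.

\tableofcontents

\section{Introduction}

Maschke's theorem answers a question about extensions by inspecting a single integer: the
representations of a finite group $G$ over a field $\ko$ of characteristic $p$ are
completely reducible exactly when $p$ does not divide $|G|$. For a fusion category $\cA$
the corresponding property is \emph{separability}, meaning that the Drinfeld center
$\cZ(\cA)$ is semisimple. Separability is what makes $\cA$ fully dualizable, and hence the
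value of a three-dimensional topological field theory on a point \cite{DSPS}. It also
ensures that $\cA$ lifts to characteristic zero \cite{ENO}.

Two numbers can play the role of $|G|$. The global dimension $\dim(\cA)\in\ko$ is computed
from the associator, and $\cA$ is separable if and only if it is non-zero \cite{DSPS}. The
Frobenius--Perron dimension $\FP(\cA)$ is a positive algebraic integer and depends only on
the fusion rules. A full analogue of Maschke's theorem would state that
\begin{equation}\label{eq:Maschke}
  \cA \text{ is separable}\quad\Longleftrightarrow\quad p \text{ does not divide } \FP(\cA)\,.
\end{equation}
The implication from left to right follows from known results. The converse is open even
when $\cA$ is the category of modules over a semisimple Hopf algebra $H$. There it says that
$H$ is cosemisimple if $p\nmid\dim H$. By the trace formula of Larson and Radford \cite{LR}
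this would follow from Kaplansky's conjecture that $H$ is involutory, and it is known when
$p$ is very large compared with $\dim H$ \cite{So,EG}. Recently Guo, Li and Lu \cite{GLL}
classified Hopf algebras of prime dimension in every characteristic.

We approach \eqref{eq:Maschke} through pivotal Morita theory. Fuchs, Galindo, Jaklitsch and
Schweigert \cite{FGJS} showed that a pivotal module category $\cM$ over a spherical tensor
category $\cA$ gives a pivotal Morita context whose second tensor category $\cA^*_\cM$ is
again unimodular and spherical. Semisimplicity is not transferred in this way: if $\cA$ is
the category of $G$-graded vector spaces and $\cM$ the category of vector spaces, then
$\cA^*_\cM$ is the category of representations of $G$. Our main result is that, as soon as the
dimension of $\cM$ is non-zero, the only obstruction to semisimplicity is the one visible in
this example.

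\medskip

The argument and the layout of the paper are as follows. Section \ref{sec:background} fixes
notation. In Section \ref{sec:paths} we study the rotation operator on
$\Hom(\one,a^{\otimes n})$, whose trace is the higher Frobenius--Schur indicator \cite{NS1}.
We compare it with the cyclic shift of closed paths in the fusion graph of $\cM$ and obtain

\begin{thmA}
Let $\cA$ be a spherical fusion category that has a pivotal module category of non-zero
dimension. Then $\Hom(\one,a^{\otimes n})$ is a direct summand of a permutation module for
$\ZZ/n\ZZ$, for every object $a$ and every $n\ge1$.
\end{thmA}

For $n=p^j$ the rotation is unipotent, so that its trace only records the dimension modulo
$p$. In Section \ref{sec:blocks} we count Jordan blocks instead. The multiplicities of the
blocks of size prime to $p$ are additive in $a$. We say that $\cA$ has \emph{small Jordan
blocks} if the sizes of these blocks are $o(p^j)$; in the situation of Theorem
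\ref{thm:perm} they all have size one. Under this condition we compute the multiplicities
exactly on suitable elements of the $p$-adic Grothendieck ring (Theorem \ref{thm:BN}).

In Section \ref{sec:sep} we apply this computation to the idempotent of the Frobenius--Perron
character, which is $p$-integral when $p\nmid\FP(\cA)$. The result is an identity between real
numbers in which all terms are non-negative, and it yields

\begin{thmB}
For a spherical fusion category $\cA$ over an algebraically closed field of characteristic
$p>0$ the following are equivalent:
\begin{enumerate}[\rm(i)]\addtolength\itemsep{-5pt}
\item $\cA$ is separable.
\item $p\nmid\FP(\cA)$, and $\cA$ has a pivotal module category of non-zero dimension.
\item $p\nmid\FP(\cA)$, and $\cA$ has small Jordan blocks.
\end{enumerate}
\end{thmB}

\noindent
The Frobenius--Perron dimension need not be an integer, and no braiding, fiber functor or
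lower bound on $p$ is assumed. Under these conditions every category in the Morita context of
$\cM$ is semisimple. Another consequence is a relative form of Maschke's theorem:

\begin{corC}
Let $\cA\to\cB$ be a pivotal tensor functor between spherical fusion categories, with $\cB$
separable. Then $\cA$ is separable if and only if $p\nmid\FP(\cA)$.
\end{corC}

These results fall short of proving \eqref{eq:Maschke} for all fusion categories, and they do
not settle Kaplansky's conjecture. Section \ref{sec:open} states what remains to be excluded.

Several ingredients have well-known antecedents. Rotation of invariants is the mechanism
behind the Cauchy theorems of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and of Ng and
Schauenburg \cite{NS2} in characteristic zero. Jordan blocks of a cyclic shift underlie
Ostrik's Frobenius functor \cite{Os}, and fixed point counts in $p$-permutation modules were
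developed by Brou\'e \cite{Br}. For graded vector spaces, Theorem \ref{thm:BN} is a form of
the vanishing of projective characters on $p$-singular elements \cite{BN}. The treatment of
$p$-th powers under a trace in Lemma \ref{lem:dim} is the one familiar from Zalesskii's theorem
\cite{Za}. Closest in spirit is \cite{GLL}, where orbit counting on words is used to
obtain identities in characteristic zero from a Hopf algebra whose dimension is prime to the
characteristic, without lifting the Hopf algebra.

\section{Background}\label{sec:background}

Throughout, $\ko$ is an algebraically closed field of characteristic $p>0$. For the theory of
tensor categories we refer to \cite{EGNO}. Tensor products and module actions are taken to be
strict, and $\Irr$ denotes a set of representatives of the simple objects.

\subsection{Spherical fusion categories}

Let $\cA$ be a pivotal fusion category over $\ko$. The dual $a^\vee$ of an object $a$ is
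two-sided, with structure morphisms
\[
\begin{aligned}
  \ev_a&\colon a^\vee\otimes a\to\one\,, &\qquad \coev_a&\colon\one\to a\otimes a^\vee,\\
  \tev_a&\colon a\otimes a^\vee\to\one\,, &\qquad \tcoev_a&\colon\one\to a^\vee\otimes a\,.
\end{aligned}
\]
We assume from now on that $\cA$ is \emph{spherical}: left and right traces agree, i.e.
\begin{equation}\label{eq:spherical}
  \ev_a\circ(h\otimes\id_a)\circ\tcoev_a=\tev_a\circ(\id_a\otimes h)\circ\coev_a
  \qquad\text{for all }h\in\End(a^\vee)\,.
\end{equation}
For fusion categories this agrees with the notion of sphericality used in \cite{FGJS}, see
\cite[Prop.\,3.5.4]{DSPS}. We write $d(a)\in\ko$ for the trace of $\id_a$. Then
\[
  \dim(\cA)=\sum_{a\in\Irr\cA}d(a)^2\qquad\text{and}\qquad
  \FP(\cA)=\sum_{a\in\Irr\cA}\FP(a)^2 .
\]
We write $p\nmid\FP(\cA)$ if there is a maximal ideal $\fp$ of the ring of algebraic integers
with $p\in\fp$ and $\FP(\cA)\notin\fp$. For $\FP(\cA)\in\ZZ$ this has the usual meaning.

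Let $K$ be the Grothendieck ring of $\cA$, and let $\tau\colon K\to\ZZ$ be given by
$\tau([a])=\dim_\ko\Hom(\one,a)$. It satisfies $\tau(xy)=\tau(yx)$. Linear maps on $K$ are
extended to other coefficient rings without change of notation. If $\chi$ is a homomorphism from
$K$ to a commutative ring with $\chi([a^\vee])=\chi([a])$, then by Frobenius reciprocity the
element $R_\chi:=\sum_{a\in\Irr\cA}\chi([a])\,[a]$ obeys
\begin{equation}\label{eq:R}
  x\,R_\chi=R_\chi\,x=\chi(x)\,R_\chi\,,\qquad \tau(R_\chi)=1\,,\qquad
  R_\chi^2=\Big(\sum_{a\in\Irr\cA}\chi([a])^2\Big)R_\chi
\end{equation}
for $x\in K$. We will use this for $\chi=d$ and for $\chi=\FP$.

We need two results from the literature.

\begin{prop}\label{prop:known}
Let $\cA$ be a spherical fusion category over $\ko$.
\begin{enumerate}[\rm(i)]\addtolength\itemsep{-4pt}
\item {\rm\cite[Cor.\,2.5.9, Thm.\,2.6.7]{DSPS}} $\cZ(\cA)$ is semisimple if and only if
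$\dim(\cA)\ne0$.
\item {\rm\cite{Sh}} If $I$ is the right adjoint of the forgetful functor $\cZ(\cA)\to\cA$, then
the algebra $K\otimes\ko$ is isomorphic to $\End_{\cZ(\cA)}(I(\one))$.
\end{enumerate}
\end{prop}

\subsection{Pivotal module categories}

All module categories over $\cA$ are finite semisimple left module categories. It is convenient
to describe a pivotal structure by its trace.

\begin{defi}\label{def:trace}
A \emph{module trace} on an $\cA$-module category $\cM$ is a family of linear maps
$\Theta_m\colon\End(m)\to\ko$, for $m\in\cM$, such that $d(m):=\Theta_m(\id_m)$ is non-zero for
simple $m$, and
\begin{align}
  \Theta_m(g\circ f)&=\Theta_n(f\circ g)\,,\label{eq:cyc}\\
  \Theta_{a\act m}(h)&=\Theta_m\big((\ev_a\act\id_m)\circ(\id_{a^\vee}\act h)\circ
  (\tcoev_a\act\id_m)\big)\label{eq:ptr}
\end{align}
for all $f\colon m\to n$, $g\colon n\to m$ and $h\in\End(a\act m)$. By a \emph{pivotal module
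category} we mean a module category with a module trace. Its \emph{dimension} is
\[
  \dim(\cM):=\sum_{m\in\Irr\cM}d(m)^2\ \in\ko\,.
\]
\end{defi}

Module traces are due to Schaumann \cite{Sc}. They correspond to trivializations of the Nakayama
functor as a module functor \cite{ShSh}. For spherical $\cA$ they therefore correspond to the
trivializations of the relative Serre functor that are called pivotal structures in
\cite[Def.\,5.1]{FGJS}. Our proofs use only Definition \ref{def:trace}.

\begin{rem}\label{rem:functor}
A pivotal tensor functor $\cA\to\cB$ to a spherical fusion category makes $\cB$ an $\cA$-module
category. The categorical trace of $\cB$ is a module trace, and the resulting dimension is
$\dim(\cB)$. In particular the regular module category is pivotal, of dimension $\dim(\cA)$.
\end{rem}

\subsection{Jordan blocks}

For $s\ge1$ denote by $J_s$ the $\ko[t]$-module $\ko[t]/(t-1)^s$.

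\begin{lem}\label{lem:Jordan}
Let $q=p^b$ with $b\ge0$.
\begin{enumerate}[\rm(i)]\addtolength\itemsep{-4pt}
\item If $t$ permutes a basis of $q$ vectors transitively, the resulting module is $J_q$.
\item If $s\le q$, then $t^q$ acts on $J_s$ as the identity.
\item On $J_{qs}$ the operator $t^q$ has $q$ Jordan blocks, all of size $s$.
\item If $p^c$ divides both $s$ and $q$, then the number of Jordan blocks of $t^q$ on $J_s$ of any
given size is divisible by $p^c$.
\item If $W$ is a finite-dimensional $\ko[t^p]$-module on which $t^p$ is unipotent, then all Jordan
blocks of $t$ on $\ko[t]\otimes_{\ko[t^p]}W$ have size divisible by $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $t^q-1=(t-1)^q$, which gives (i) and (ii). It also gives
\[
  J_{qs}\cong\ko[t]\otimes_{\ko[t^q]}\ko[t^q]/(t^q-1)^s .
\]
This proves (v), and it proves (iii) because $\ko[t]$ is free of rank $q$ over $\ko[t^q]$. For (iv),
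apply (iii) to $t^{p^c}$ and note that $t^q$ is a power of $t^{p^c}$.
\end{proof}

\section{Rotations and closed paths}\label{sec:paths}

\subsection{The rotation}

For objects $a,b\in\cA$ define linear maps
\[
  r_{a,b}\colon\Hom(\one,a\otimes b)\to\Hom(\one,b\otimes a)\qquad\text{and}\qquad
  r'_{a,b}\colon\Hom(a\otimes b,\one)\to\Hom(b\otimes a,\one)
\]
by
\begin{align*}
  r_{a,b}(v)&:=(\ev_a\otimes\id_{b\otimes a})\circ(\id_{a^\vee}\otimes v\otimes\id_a)\circ\tcoev_a\,,\\
  r'_{a,b}(w)&:=\ev_a\circ(\id_{a^\vee}\otimes w\otimes\id_a)\circ(\tcoev_a\otimes\id_{b\otimes a})\,.
\end{align*}
These maps are bijective and natural in $a$ and $b$. Because the pivotal structure is natural and
monoidal, we have $r_{b,c\otimes a}\circ r_{a,b\otimes c}=r_{a\otimes b,c}$ and $r_{a,\one}=\id$,
see \cite{NS1}. Hence the \emph{rotation}
\[
  \rho:=r_{a,\,a^{\otimes(n-1)}}\ \in\ \End_\ko\big(\Hom(\one,a^{\otimes n})\big)
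\]
satisfies $\rho^n=\id$. Moreover, for $k$ dividing $n$,
\begin{equation}\label{eq:power}
  \rho^k\ \text{ is the rotation on }\ \Hom\big(\one,(a^{\otimes k})^{\otimes n/k}\big)\,.
\end{equation}

Sphericality enters through the following fact.

\begin{lem}\label{lem:pairing}
For $v\in\Hom(\one,a\otimes b)$ and $w\in\Hom(a\otimes b,\one)$ we have
$r'_{a,b}(w)\circ r_{a,b}(v)=w\circ v$.
\end{lem}

\begin{proof}
Define $\hat v\colon a^\vee\to b$ and $\hat w\colon b\to a^\vee$ by
\[
  \hat v:=(\ev_a\otimes\id_b)\circ(\id_{a^\vee}\otimes v)\,,\qquad
  \hat w:=(\id_{a^\vee}\otimes w)\circ(\tcoev_a\otimes\id_b)\,.
\]
Then $r_{a,b}(v)=(\hat v\otimes\id_a)\circ\tcoev_a$ and $r'_{a,b}(w)=\ev_a\circ(\hat w\otimes\id_a)$.
The snake relations give $v=(\id_a\otimes\hat v)\circ\coev_a$ and
$w=\tev_a\circ(\id_a\otimes\hat w)$. So the claim is \eqref{eq:spherical} for
$h=\hat w\circ\hat v$.
\end{proof}

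\subsection{The permutation module of closed paths}

Let $\cM$ be a pivotal $\cA$-module category, and fix $a\in\cA$ and $n\ge1$. For
$m,m'\in\Irr\cM$ choose a basis $B(m,m')$ of $\Hom(m,a\act m')$. For $\beta\in B(m,m')$ let
$\beta^*\colon a\act m'\to m$ be the dual basis vector, so that
$\beta^*\circ\gamma=\delta_{\beta,\gamma}\,\id_m$ for $\gamma\in B(m,m')$.

A \emph{closed path} of length $n$ based at $m_0$ is a sequence $\pi=(\beta_1,\dots,\beta_n)$ with
$\beta_i\in B(m_{i-1},m_i)$, where $m_i\in\Irr\cM$ and $m_n=m_0$. The \emph{shift} of $\pi$ is the
closed path $\pi^+=(\beta_2,\dots,\beta_n,\beta_1)$, which is based at $m_1$. Let $P$ be the vector
space with basis the closed paths of length $n$, and let $\sigma\in\End_\ko(P)$ be the shift. Then
$P$ is a permutation module for $\ZZ/n\ZZ$. We equip it with the $\sigma$-invariant bilinear form
$\langle-,-\rangle$ for which the paths are orthonormal.

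To a closed path we assign the morphisms
\begin{align*}
  f_\pi&:=(\id_{a^{\otimes(n-1)}}\act\beta_n)\circ\dots\circ(\id_a\act\beta_2)\circ\beta_1
  \ \colon\ m_0\to a^{\otimes n}\act m_0\,,\\
  g_\pi&:=\beta_1^*\circ(\id_a\act\beta_2^*)\circ\dots\circ(\id_{a^{\otimes(n-1)}}\act\beta_n^*)
  \ \colon\ a^{\otimes n}\act m_0\to m_0\,.
\end{align*}
Since $\cM$ is semisimple, the $f_\pi$ for the paths based at $m$ form a basis of
$\Hom(m,a^{\otimes n}\act m)$, and the $g_\pi$ form the dual basis. For
$v\in\Hom(\one,a^{\otimes n})$ and $w\in\Hom(a^{\otimes n},\one)$ put
\[
  \iota(v):=\sum_\pi\Theta_{m_0}\big(g_\pi\circ(v\act\id_{m_0})\big)\,\pi\,,\qquad
  \iota'(w):=\sum_\pi\Theta_{m_0}\big((w\act\id_{m_0})\circ f_\pi\big)\,\pi\,,
\]
where $m_0$ denotes the base point of $\pi$. We abbreviate $b:=a^{\otimes(n-1)}$ and
$\rho':=r'_{a,b}$.

\begin{lem}\label{lem:paths}
We have
\[
  \iota\circ\rho=\sigma\circ\iota\,,\qquad \iota'\circ\rho'=\sigma\circ\iota'\qquad\text{and}\qquad
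  \langle\iota'(w),\iota(v)\rangle=\dim(\cM)\;w\circ v\,.
\]
\end{lem}

\begin{proof}
Fix a closed path $\pi$ and write $\beta=\beta_1$. There are morphisms $f\colon m_1\to b\act m_0$
and $g\colon b\act m_0\to m_1$, built from $\beta_2,\dots,\beta_n$, such that
\[
\begin{aligned}
  f_\pi&=(\id_a\act f)\circ\beta\,, &\qquad f_{\pi^+}&=(\id_b\act\beta)\circ f\,,\\
  g_\pi&=\beta^*\circ(\id_a\act g)\,, &\qquad g_{\pi^+}&=g\circ(\id_b\act\beta^*)\,.
\end{aligned}
\]
Using \eqref{eq:cyc}, then functoriality of the action, and then \eqref{eq:ptr}, we get
\begin{align*}
  \Theta_{m_0}\big(g_\pi\circ(v\act\id_{m_0})\big)
  &=\Theta_{a\act m_1}\big((\id_a\act g)\circ(v\act\id_{m_0})\circ\beta^*\big)\\
  &=\Theta_{a\act m_1}\big((\id_a\act g_{\pi^+})\circ((v\otimes\id_a)\act\id_{m_1})\big)\\
  &=\Theta_{m_1}\big(g_{\pi^+}\circ(\rho(v)\act\id_{m_1})\big)\,.
\end{align*}
Thus the coefficient of $\pi$ in $\iota(v)$ equals the coefficient of $\pi^+$ in $\iota(\rho(v))$,
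which is the first identity. The same three steps give
\begin{align*}
  \Theta_{m_0}\big((w\act\id_{m_0})\circ f_\pi\big)
  &=\Theta_{a\act m_1}\big(\beta\circ(w\act\id_{m_0})\circ(\id_a\act f)\big)\\
  &=\Theta_{a\act m_1}\big(((w\otimes\id_a)\act\id_{m_1})\circ(\id_a\act f_{\pi^+})\big)\\
  &=\Theta_{m_1}\big((\rho'(w)\act\id_{m_1})\circ f_{\pi^+}\big)\,,
\end{align*}
which is the second identity.

For $\pi$ based at $m$, define scalars $v_\pi$ and $w_\pi$ by
$g_\pi\circ(v\act\id_m)=v_\pi\,\id_m$ and $(w\act\id_m)\circ f_\pi=w_\pi\,\id_m$. Summing over the
paths based at $m$, we have $v\act\id_m=\sum_\pi v_\pi f_\pi$, and hence
$\sum_\pi w_\pi v_\pi=w\circ v$. These paths therefore contribute $d(m)^2\,w\circ v$ to
$\langle\iota'(w),\iota(v)\rangle$. Summing over $m$ gives the third identity.
\end{proof}

\begin{thm}\label{thm:perm}
Let $\cA$ be a spherical fusion category that has a pivotal module category of non-zero dimension.
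Then $\Hom(\one,a^{\otimes n})$ is a direct summand of a permutation module for $\ZZ/n\ZZ$, for every
object $a$ and every $n\ge1$.
\end{thm}

\begin{proof}
Since $\cA$ is semisimple, composition is a perfect pairing between $\Hom(a^{\otimes n},\one)$ and
$\Hom(\one,a^{\otimes n})$. So there is a unique linear map
$\kappa\colon P\to\Hom(\one,a^{\otimes n})$ with $w\circ\kappa(x)=\langle\iota'(w),x\rangle$ for all
$w$ and $x$. By Lemmas \ref{lem:paths} and \ref{lem:pairing},
\[
  \rho'(w)\circ\kappa(\sigma x)=\langle\sigma\iota'(w),\sigma x\rangle=w\circ\kappa(x)
  =\rho'(w)\circ\rho(\kappa(x))\,.
\]
As $\rho'$ is bijective, this shows that $\kappa\circ\sigma=\rho\circ\kappa$. Thus both $\iota$ and
$\kappa$ are equivariant. By Lemma \ref{lem:paths} we have $\kappa\circ\iota=\dim(\cM)\,\id$, which is
invertible.
\end{proof}

\section{Counting Jordan blocks}\label{sec:blocks}

\subsection{Multiplicities}

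For $j\ge0$ and $a\in\cA$ put $V_j(a):=\Hom(\one,a^{\otimes p^j})$. The rotation on $V_j(a)$ is
unipotent. Let $\mu_{j,s}(a)$ be the number of its Jordan blocks of size $s$. Note that
\begin{equation}\label{eq:unit}
  \mu_{j,s}(\one)=\delta_{s,1}\,.
\end{equation}

\begin{lem}\label{lem:additive}
If $p\nmid s$, then $\mu_{j,s}(a\oplus a')=\mu_{j,s}(a)+\mu_{j,s}(a')$. Hence $\mu_{j,s}$ defines a
linear map $K\to\ZZ$.
\end{lem}

\begin{proof}
The space $V_j(a\oplus a')$ is a direct sum of subspaces indexed by the words of length $p^j$ in two
letters. By naturality, $\rho$ permutes these subspaces by the cyclic shift of words. The two constant
words contribute $V_j(a)\oplus V_j(a')$.

The orbit of a non-constant word has length divisible by $p$. Let $W$ be the sum of the subspaces
that belong to the shifts of this word by multiples of $p$. The orbit then contributes
\[
  W\oplus\rho W\oplus\dots\oplus\rho^{p-1}W\ \cong\ \ko[t]\otimes_{\ko[t^p]}W\,.
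\]
By Lemma \ref{lem:Jordan}(v) this module has no Jordan block of size prime to $p$.
\end{proof}

\begin{defi}\label{def:small}
Let $\lambda_j$ be the largest integer $s$ prime to $p$ such that $\mu_{j,s}(a)\ne0$ for some
$a\in\Irr\cA$. We say that $\cA$ has \emph{small Jordan blocks} if $\lambda_j/p^j\to0$ as
$j\to\infty$.
\end{defi}

By Lemma \ref{lem:additive}, $\lambda_j$ bounds the blocks of size prime to $p$ in $V_j(a)$ for all
objects $a$, simple or not.

\begin{prop}\label{prop:small}
If $\cA$ has a pivotal module category of non-zero dimension, then $\lambda_j=1$ for all $j$. In
particular, $\cA$ has small Jordan blocks.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Jordan}(i), the size of every Jordan block in a permutation module for
$\ZZ/p^j\ZZ$ is a power of $p$. By Theorem \ref{thm:perm} and the Krull--Schmidt theorem, the same
holds for $V_j(a)$.
\end{proof}

\subsection{A $p$-adic identity}

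We now compare the multiplicities $\mu_{f,s}$ with the trace $\tau$.

\begin{lem}\label{lem:cong}
Assume that $\cA$ has small Jordan blocks, and let $f\ge1$. Choose $c\ge0$ such that
$\lambda_j\le p^{j-f}$ for all $j\ge c$. Then
\begin{equation}\label{eq:cong}
  \mu_{f,s}\big([a]^{p^b}\big)\ \equiv\ \delta_{s,1}\,\tau\big([a]^{p^{b+f}}\big)\pmod{p^{\,b-c}}
\end{equation}
for every object $a$, every $b\ge c$ and every $s$ prime to $p$.
\end{lem}

\begin{proof}
Let $\rho$ be the rotation on $V:=V_{b+f}(a)$. By \eqref{eq:power}, the left hand side of
\eqref{eq:cong} is the number of Jordan blocks of size $s$ of $\rho^{p^b}$ on $V$. The right hand side
is $\delta_{s,1}\dim_\ko V$. Both are additive over a Jordan decomposition of $V$ with respect to
$\rho$. It thus suffices to compare them on a summand $J_u$ of $V$. Write $u=p^e u'$ with
$p\nmid u'$.

Suppose first that $e\ge b-c$. Then $p^{b-c}$ divides $\dim_\ko J_u$. By Lemma \ref{lem:Jordan}(iv) it
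also divides the number of blocks of size $s$ of $\rho^{p^b}$ on $J_u$. So both contributions vanish
modulo $p^{b-c}$.

Now suppose that $e<b-c$. By Lemma \ref{lem:Jordan}(iii), $\rho^{p^e}$ has a Jordan block of size $u'$
on $V$. By \eqref{eq:power} this operator is the rotation on $V_{b+f-e}(a^{\otimes p^e})$. Since
$b+f-e\ge c$, we obtain
\[
  u'\le\lambda_{b+f-e}\le p^{\,b-e},\qquad\text{and hence}\qquad u\le p^b .
\]
By Lemma \ref{lem:Jordan}(ii), $\rho^{p^b}$ acts on $J_u$ as the identity. So both contributions are
equal to $\delta_{s,1}\,u$.
\end{proof}

\begin{thm}\label{thm:BN}
Assume that $\cA$ has small Jordan blocks. Let $f\ge1$, and let $z\in K\otimes\ZZ_p$ satisfy
$z^{p^f}=z$. Then
\[
  \mu_{f,s}(z)=\delta_{s,1}\,\tau(z)\qquad\text{for all $s$ prime to $p$}\,.
\]
\end{thm}

\begin{proof}
Choose $c$ as in Lemma \ref{lem:cong}, and let $b\ge c$ be a multiple of $f$. Replacing the
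coefficients of $z$ by non-negative integers congruent to them modulo $p^b$, we find an object $a$ with
$[a]\equiv z\pmod{p^b}$. Since $z^{p^b}=z^{p^{b+f}}=z$, both $[a]^{p^b}$ and $[a]^{p^{b+f}}$ are
congruent to $z$ modulo $p^b$. Now \eqref{eq:cong} gives
\[
  \mu_{f,s}(z)\equiv\delta_{s,1}\,\tau(z)\pmod{p^{\,b-c}}\,,
\]
and $b$ can be taken arbitrarily large.
\end{proof}

\begin{rem}
For $G$-graded vector spaces, $V_f(g)$ is one-dimensional if $g^{p^f}=1$ and zero otherwise. For an
idempotent $z\in\ZZ_p[G]$, Theorem \ref{thm:BN} then says that the coefficients of $z$ at the elements
$g\ne1$ with $g^{p^f}=1$ add up to zero. This also follows from the vanishing of the character of the
projective module $\ZZ_p[G]z$ on $p$-singular elements.
\end{rem}

\section{Separability}\label{sec:sep}

\subsection{The Frobenius--Perron idempotent}

Theorem \ref{thm:BN} is an identity between $p$-adic numbers. Evaluated on the Frobenius--Perron
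idempotent, it becomes an identity between non-negative real numbers.

\begin{prop}\label{prop:vanishing}
Assume that $\cA$ has small Jordan blocks and that $p\nmid\FP(\cA)$. Then there is an $f\ge1$ such
that for every simple object $a\not\cong\one$, all Jordan blocks of the rotation on $V_f(a)$ have size
divisible by $p$.
\end{prop}

\begin{proof}
Choose $\fp\ni p$ with $\FP(\cA)\notin\fp$. Let $L$ be the completion at $\fp$ of a Galois number field
that contains the Frobenius--Perron dimensions of all objects. Denote by $\mathcal O$ the ring of
integers of $L$, by $\mathbb F$ its residue field, and define $f$ by $|\mathbb F|=p^f$. Since
$\FP(\cA)$ is a unit of $\mathcal O$, it follows from \eqref{eq:R} that
\[
  e:=\frac{R_{\FP}}{\FP(\cA)}\ \in\ K\otimes\mathcal O
\]
is a central idempotent with $(K\otimes\mathcal O)\,e=\mathcal O e$.

Let $e=e_1,e_2,\dots,e_n$ be the distinct conjugates of $e$ under $\mathrm{Gal}(L/\mathbb Q_p)$. Each
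is a central idempotent with $(K\otimes\mathcal O)\,e_i=\mathcal O e_i$. The product $e_ie_k$ is a
multiple of both $e_i$ and $e_k$. Since distinct non-zero idempotents are not proportional, it vanishes
for $i\ne k$. The sum $\varepsilon:=\sum_ie_i$ is Galois invariant, and thus is a central idempotent of
$K\otimes\ZZ_p$. The direct factor $\Lambda:=\varepsilon\,(K\otimes\ZZ_p)$ satisfies
\begin{equation}\label{eq:Lambda}
  \Lambda\otimes_{\ZZ_p}\mathcal O=\bigoplus_{i=1}^n\mathcal O e_i\,.
\end{equation}
Hence $\Lambda$ is commutative, and $\Lambda/p\Lambda$ embeds into
$\Lambda\otimes_{\ZZ_p}\mathbb F\cong\mathbb F^n$. In particular $x^{p^f}\equiv x\pmod{p\Lambda}$ for
all $x\in\Lambda$.

In a commutative ring, $y\equiv y'\pmod{p^k}$ with $k\ge1$ implies $y^p\equiv y'^p\pmod{p^{k+1}}$.
For $x\in\Lambda$ the sequence $(x^{p^{fk}})_{k\ge0}$ therefore converges to an element $z\in\Lambda$
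with $z^{p^f}=z$ and $z\equiv x\pmod{p\Lambda}$. By Nakayama's lemma the elements obtained in this way
span $\Lambda$ over $\ZZ_p$.

Let $s$ be prime to $p$. By Theorem \ref{thm:BN}, the linear map $\mu_{f,s}-\delta_{s,1}\tau$ vanishes
on $\Lambda$. By \eqref{eq:Lambda} it then vanishes on $e$, and hence on $R_{\FP}$. As
$\tau(R_{\FP})=1$, this means that
\begin{equation}\label{eq:positive}
  \sum_{a\in\Irr\cA}\FP(a)\,\mu_{f,s}(a)=\delta_{s,1}\,.
\end{equation}
Both sides of \eqref{eq:positive} lie in the number field that we completed, so the equation holds in
$\mathbb R$. By \eqref{eq:unit} the unit object alone contributes $\delta_{s,1}$ to the sum. Since
$\FP(a)>0$ and $\mu_{f,s}(a)\ge0$, we conclude that $\mu_{f,s}(a)=0$ for all simple
$a\not\cong\one$.
\end{proof}

\subsection{The criterion}

It remains to pass from the rotation to the global dimension.

\begin{lem}\label{lem:dim}
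Suppose that for some $f\ge1$ the dimension of $V_f(a)$ is divisible by $p$ for every simple object
$a\not\cong\one$. Then $\dim(\cA)\ne0$.
\end{lem}

\begin{proof}
Put $q=p^f$. We compute $\tau(R_d^{\,q})\in\ko$ in two ways. By \eqref{eq:R} it equals
$\dim(\cA)^{q-1}$.

On the other hand, expand $R_d^{\,q}$ as a sum over words of length $q$ in $\Irr\cA$. Since $\tau$ is a
trace, words that differ by a cyclic shift give the same contribution. The orbit of a non-constant word
has length divisible by $p$, so only the constant words remain:
\[
  \tau(R_d^{\,q})=\sum_{a\in\Irr\cA}d(a)^q\,\dim_\ko V_f(a)\,.
\]
By assumption the right hand side is $1$ in $\ko$. Thus $\dim(\cA)^{q-1}=1$.
\end{proof}

\begin{thm}\label{thm:main}
For a spherical fusion category $\cA$ over an algebraically closed field of characteristic $p>0$ the
following are equivalent:
\begin{enumerate}[\rm(i)]\addtolength\itemsep{-4pt}
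\item $\cA$ is separable.
\item $p\nmid\FP(\cA)$, and $\cA$ has a pivotal module category of non-zero dimension.
\item $p\nmid\FP(\cA)$, and $\cA$ has small Jordan blocks.
\end{enumerate}
If these conditions hold, then $\FP(\cA)$ lies in no maximal ideal above $p$.
\end{thm}

\begin{proof}
Assume (i). By Remark \ref{rem:functor} and Proposition \ref{prop:known}(i), the regular module category
is pivotal of non-zero dimension. By Proposition \ref{prop:known}(ii), the algebra $K\otimes\ko$ is the
endomorphism algebra of an object in a semisimple category, and so it is semisimple.

Let $\fp$ be any maximal ideal above $p$, and embed its residue field $\overline{\mathbb F}_p$ into
$\ko$. The reduction of $R_{\FP}$ modulo $\fp$ is a central element of $K\otimes\ko$. It is non-zero
because $\tau(R_{\FP})=1$, and hence its square is non-zero as well. By \eqref{eq:R} this means that
$\FP(\cA)\notin\fp$. This proves (ii) and the last statement.

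The implication from (ii) to (iii) is Proposition \ref{prop:small}.

Assume (iii). By Proposition \ref{prop:vanishing} the hypothesis of Lemma \ref{lem:dim} is satisfied, so
that $\dim(\cA)\ne0$. Now (i) follows from Proposition \ref{prop:known}(i).
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:Morita}
Let $\cA$ be a spherical fusion category with $p\nmid\FP(\cA)$, and let $\cM$ be an indecomposable
pivotal $\cA$-module category of non-zero dimension. Then all four categories $\cA$, $\cM$,
$\Fun_\cA(\cM,\cA)$ and $\cA^*_\cM$ of the Morita context of $\cM$ are semisimple, and $\cA$ lifts to
characteristic zero.
\end{cor}

\begin{proof}
The category $\Fun_\cA(\cM,\cA)$ is equivalent to the opposite of $\cM$ \cite[Sect.\,4.2]{FGJS}. By
Theorem \ref{thm:main} the center $\cZ(\cA)$ is semisimple. It is tensor equivalent to the center of
$\cA^*_\cM$. The forgetful functor from the latter to $\cA^*_\cM$ is a surjective tensor functor, so it
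preserves projective objects \cite[Thm.\,6.1.16]{EGNO}. Hence the unit of $\cA^*_\cM$ is projective, and
$\cA^*_\cM$ is semisimple. Finally, a fusion category of non-zero global dimension lifts to
characteristic zero by \cite[Thm.\,9.3]{ENO}.
\end{proof}

\begin{cor}\label{cor:functor}
Let $\cA\to\cB$ be a pivotal tensor functor between spherical fusion categories, with $\cB$ separable.
Then $\cA$ is separable if and only if $p\nmid\FP(\cA)$.
\end{cor}

\begin{proof}
By Remark \ref{rem:functor}, $\cB$ is a pivotal $\cA$-module category of dimension $\dim(\cB)\ne0$. Now
apply Theorem \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:Hopf}
To illustrate Corollary \ref{cor:functor}, let $H$ be a semisimple Hopf algebra over $\ko$ with
$S^4=\id$ and $p\nmid\dim H$. We claim that $\Tr(S^2)\ne0$. For $p=2$ the map $S^2$ is unipotent, so its
trace is $\dim H$.

For odd $p$ let $H'=H\rtimes\langle g\rangle$, where $g$ is a grouplike element of order two that acts by
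$S^2$. The Hopf algebra $H'$ is semisimple, and the square of its antipode is conjugation by
$g=g^{-1}$. So $g$ defines a spherical structure on $\Rep(H')$. Restriction to $\Rep(\langle g\rangle)$,
with the spherical structure also given by $g$, is a pivotal tensor functor to a category of global
dimension $2$. Since $\FP(\Rep(H'))=2\dim H$ is prime to $p$, Corollary \ref{cor:functor} gives
\[
  0\ne\dim(\Rep(H'))=\sum_{X\in\Irr\Rep(H')}\Tr_X(g)\Tr_X(g^{-1})=\Tr(S_{H'}^2)=2\Tr(S^2)\,.
\]
In both cases $H$ is therefore cosemisimple by \cite{LR}, and then involutory by \cite[Thm.\,3.1]{EG}.
\end{rem}

\subsection{What remains open}\label{sec:open}

Theorem \ref{thm:main} places a strong restriction on any spherical category for which
\eqref{eq:Maschke} fails.

\begin{cor}
Let $\cA$ be a spherical fusion category with $p\nmid\FP(\cA)$ and $\dim(\cA)=0$. Then every pivotal
$\cA$-module category has dimension zero. Moreover, there are a simple object $a$ and a constant
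$\eta>0$ such that for infinitely many $j$ the rotation on $\Hom(\one,a^{\otimes p^j})$ has a Jordan block
whose size is prime to $p$ and at least $\eta\,p^j$.
\end{cor}

\begin{proof}
Conditions (ii) and (iii) of Theorem \ref{thm:main} both fail, and $\Irr\cA$ is finite.
\end{proof}

\begin{rem}~
\begin{enumerate}[(i)]\addtolength\itemsep{-2pt}
\item Theorem \ref{thm:perm} does not hold for all spherical fusion categories. Let $L_3$ be the simple
object of dimension $3$ in the Verlinde category $\mathrm{Ver}_p$, for $p\ge5$. Ostrik's computation of
the Frobenius functor \cite{Os} shows that $\Hom(\one,L_3^{\otimes p})$ contains a Jordan block of size
$3$. Hence $\mathrm{Ver}_p$ has no pivotal module category of non-zero dimension. It is not a
counterexample to \eqref{eq:Maschke}, because its Frobenius--Perron dimension $p/(2\sin^2(\pi/p))$ lies in
every maximal ideal above $p$.
\item Fusion categories need not be pivotal \cite{LZ}. For odd $p$ one can apply Theorem \ref{thm:main}
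to the sphericalization \cite[Rem.\,3.1]{ENO}, which doubles both the global and the Frobenius--Perron
dimension.
\item We know of no spherical fusion category that fails to have small Jordan blocks, but we have not been
able to prove that there is none. By Theorem \ref{thm:main}, such a proof would establish
\eqref{eq:Maschke} for all spherical fusion categories.
\end{enumerate}
\end{rem}

\end{document}
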